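\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Cok}{Cok}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\corank}{corank}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}\DeclareMathOperator*{\avg}{avg}

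\title[Exponential universality with absolute constants]{Exponential universality with absolute constants for cokernels of symmetric and alternating matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a random $n\times n$ symmetric or alternating integer matrix with independent $\eps$-balanced entries, and let $P$ be any set of $\ell$ primes. We prove that the $P$-primary part of the cokernel of $M$, with its pairing in the symmetric case, is within total variation distance $n\exp(-c\eps n/\ell^2)$ of its universal limit, where $c>0$ is an absolute constant. The primes may include $2$ and may be arbitrarily large, and $\eps$ may depend on $n$. For fixed $\ell$ the bound is optimal up to the value of $c$. This answers Shen's questions on exponential convergence at $p=2$ and on constants depending only on the number of primes.
\end{abstract}

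\maketitle
\tableofcontents

\section{Introduction}

The cokernel $\Cok(M)=\Z^n/M\Z^n$ of a large random integer matrix obeys a universality principle: the law of its $p$-primary part is governed by the symmetry class of $M$, and hardly at all by the laws of the entries. For symmetric matrices this is a theorem of Wood \cite{Wood}. Hodges \cite{Hodges} extended it to include the canonical pairing, and Nguyen and Wood \cite{NW} treated alternating matrices. Jung, Lee and Yu \cite{JLY} later found the sharp sparsity threshold for universality. These results come from the moment method and are stated without rates of convergence.

Rates were obtained by Shen \cite{Shen}. For a fixed finite set of primes $P$ and a fixed group $G$, Shen approximates the probability that the $P$-primary part of the cokernel is $G$ with error $K\exp(-cn)$. In the symmetric case with $2\in P$ the error is only $K\exp(-c\sqrt n)$. Both constants depend on $G$, $P$ and the balancedness parameter. Shen asks whether the rate is exponential at $p=2$, and points out that this is unknown even for the corank over $\F_2$. Shen also asks whether the constants can be made to depend on $G$ and $P$ only through $|P|$, as in the work of Maples \cite{Maples} on matrices without symmetry, and what happens for growing primes and sparse entries. We answer these questions with a single estimate.

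\begin{defi}
A random integer $\xi$ is \emph{$\eps$-balanced at $P$} if $\PP(\xi\equiv r\bmod p)\le1-\eps$ for all $p\in P$ and $r\in\Z$.
\end{defi}

If $M$ is symmetric and nonsingular, then $(x,y)\mapsto x^TM^{-1}y\bmod\Z$ is a perfect symmetric pairing on $\Cok(M)$. We write $\Gamma_P(M)$ for the isomorphism class of the $P$-primary part of $\Cok(M)$ with this pairing. If $M$ is singular, we put $\Gamma_P(M)=*$. For a finite abelian $P$-group $G$ with a perfect symmetric pairing, let
\[
\mu_P^{\rm sym}(G)=\frac{\prod_{p\in P}\prod_{k\ge1}(1-p^{1-2k})}{|G|\,|\Aut(G,\langle\cdot,\cdot\rangle)|},\qquad \mu_P^{\rm sym}(*)=0 .
\]

\begin{thm}[Symmetric case]\label{thm:sym}
There is an absolute constant $c>0$ with the following property. Let $n\ge2$, let $\eps>0$, and let $P$ be a set of $\ell\ge1$ primes. Let $M$ be a random symmetric $n\times n$ integer matrix whose entries on and above the diagonal are independent and $\eps$-balanced at $P$. Then
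\begin{equation}\label{eq:main}
\dtv\bigl(\Gamma_P(M),\mu_P^{\rm sym}\bigr)\le n\exp(-c\eps n/\ell^2).
\end{equation}
Moreover, for each $G$ there is a constant $C(G,P)$ such that
\begin{equation}\label{eq:point}
\bigl|\PP(\Gamma_P(M)\simeq G)-\mu_P^{\rm sym}(G)\bigr|\le C(G,P)\,n\exp(-c\eps n).
\end{equation}
\end{thm}

If $M$ is alternating of the largest possible rank $2\lfloor n/2\rfloor$, we write $\Gamma_P(M)$ for the $P$-primary part of the torsion subgroup of $\Cok(M)$. If the rank is smaller, we put $\Gamma_P(M)=*$. For a $P$-group $G\simeq G'\oplus G'$, let $\Sp(G)$ be the group of automorphisms preserving a perfect alternating pairing on $G$, and let
\[
\mu_P^{\rm even}(G)=\frac{|G|}{|\Sp(G)|}\prod_{p\in P}\prod_{k\ge1}(1-p^{1-2k}),\qquad
\mu_P^{\rm odd}(G)=\frac{1}{|\Sp(G)|}\prod_{p\in P}\prod_{k\ge1}(1-p^{-1-2k}).
\]
Both measures vanish on all other groups and on $*$.

\begin{thm}[Alternating case]\label{thm:alt}
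Let $M$ be a random alternating $n\times n$ integer matrix whose entries above the diagonal are independent and $\eps$-balanced at $P$. Then \eqref{eq:main} and \eqref{eq:point} hold with $\mu_P^{\rm sym}$ replaced by $\mu_P^{\rm even}$ or $\mu_P^{\rm odd}$, according to the parity of $n$.
\end{thm}

\begin{rmk}
For fixed $\ell$, the bound \eqref{eq:main} is optimal up to the value of $c$. Let the entries equal $1$ with probability $\eps\le1/2$, and $0$ otherwise. The number of zero rows has mean $x=n(1-\eps)^n$ and second moment at most $x+2x^2$. So $M$ is singular with probability at least $x/(1+2x)$, and the left side of \eqref{eq:main} is at least $\frac13\min(1,ne^{-2\eps n})$.
\end{rmk}

For moduli up to exponential size we prove more. The whole congruence class of $M$, that is, its orbit under $M\mapsto UMU^T$ with $U\in\GL_n(\Z/a\Z)$, is universal.

\begin{thm}\label{thm:class}
There is an absolute constant $c>0$ with the following property. Let $M$, $P$, $\ell$ be as in Theorem \ref{thm:sym} or Theorem \ref{thm:alt}. Let $a\ge2$ have all its prime factors in $P$, and suppose that every prime power dividing $a$ is at most $\exp(c\eps n/\ell^2)$. Let $H$ be a uniform matrix over $\Z/a\Z$ of the same size and symmetry type as $M$. Then the congruence classes of $M\bmod a$ and of $H$ are within total variation distance $n\exp(-c\eps n)$.
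\end{thm}

Taking $P=\{p\}$ in Theorem \ref{thm:sym} determines the law of the corank modulo $p$ with error $ne^{-c\eps n}$, for every prime $p$. For symmetric sign matrices, Ferber, Jain, Sah and Sawhney \cite{FJSS} had determined this law for odd primes up to $\exp(\eta n^{1/4})$, with $\eta>0$ a small constant.

The estimate \eqref{eq:main} also shows that $M$ is singular with exponentially small probability. For fixed $\eps$ this consequence is not new. It was proved for sign matrices by Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}, and for general independent real entries by Liang, Yu and Yu \cite{LYY}. The sharp rate for sign matrices is obtained in \cite{OpenAI}. These results concern the rank in characteristic zero, and we do not use them.

\subsection{A brief summary of the method}
We replace one row and column at a time by uniform ones. Lvov \cite{Lvov} used this Lindeberg strategy for matrices without symmetry, and it is close to the exposure processes of \cite{Maples,FJSS,Shen}. Let $K$ be the minor that remains when the row and column are deleted. After decoupling as in Costello, Tao and Vu \cite{CTV}, each step reduces to showing that the solutions of a system $Kv=y$ have no arithmetic structure. The character that causes the loss at $p=2$ in \cite{Shen} leads to such a system, with $y$ given by the diagonal of $K$. It therefore costs nothing extra.

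The main work is to make this step uniform in the modulus. As in \cite{CJMS}, we keep only an off-diagonal block of $K$ and replace it by a lazier matrix $B$. We take this block to be square. The sum over $v$ then becomes a moment of the kernel of $B$, which has no symmetry. We bound these moments by extending the large corank theorem of Hunter, Kwan, Sauermann and Sawhney \cite{HKSS} to the rings $\Z/p^j\Z$. We follow their version of the swapping argument of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, and replace their Brunn--Minkowski argument by an entropy inequality. For very large primes the moments are too big to be useful. There we instead cover the structured vectors by random subspaces, and locate a solution inside such a subspace using few rows of $K$.

\subsection{Further questions}
We do not determine the best exponent. It is natural to guess that the distance in \eqref{eq:main} is at most $(1-\eps+o(1))^n$ for fixed $\eps\le1/2$ and $\ell$. This would contain the sharp singularity rate of \cite{OpenAI}. Our bounds become nontrivial at $\eps=C\log n/n$ with a large constant $C$, so they do not recover the threshold constant $1$ of \cite{JLY}. We also do not know the correct dependence on $\ell$ in \eqref{eq:main}.

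\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the Fourier-analytic tools. Section \ref{sec:cok} relates cokernels to congruence classes and treats the Haar model. Section \ref{sec:large} bounds the cokernels of matrices without symmetry, and Section \ref{sec:struct} applies these bounds to the system $Kv=y$. The theorems are proved in Section \ref{sec:proof}.

\subsection{Notations}
We write $\chi(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, $\T_q=q^{-1}\Z/\Z$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. We identify $\T_p$ with $\F_p$. The symbol $\avg$ denotes a uniform average, $\HH$ is Shannon entropy, and logarithms are natural. For an $m\times m$ integer matrix $B$, let $\ker_qB=\{v\in\T_q^m:Bv=0\}$. Then $|\ker_qB|=|\ker_qB^T|=|\Cok(B)/q\Cok(B)|$.

For $\sigma=\pm1$, a \emph{$\sigma$-matrix} is a symmetric matrix if $\sigma=1$ and an alternating matrix if $\sigma=-1$. After halving $\eps$ and adjusting $c$, we may and do assume that $\eps\le1/2$. In particular, a uniform element of $\{0,\dots,a-1\}$ is $\eps$-balanced at the primes dividing $a$.

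\section{Preliminaries}\label{sec:prelim}

\subsection{Lazy variables}
For a random integer $\xi$ with an independent copy $\xi'$, put
\[
g_\xi(\theta)=\E\sin^2\bigl(\pi\theta(\xi-\xi')\bigr).
\]
For $t>0$, let $\xi^{[t]}$ be a sum of $\operatorname{Poisson}(t/2)$ independent copies of $\xi-\xi'$. Since $|\E\chi(\theta\xi)|^2=1-2g_\xi(\theta)$, we have
\begin{equation}\label{eq:dom}
|\E\chi(\theta\xi)|\le e^{-g_\xi(\theta)},\qquad \E\chi(\theta\xi^{[t]})=e^{-tg_\xi(\theta)}.
\end{equation}
If $X$ is a vector or matrix with independent entries, then $X^{[t]}$ is defined entrywise, with independent entries. Fourier inversion and \eqref{eq:dom} give
\begin{equation}\label{eq:coset}
\PP(X\in x+\Lambda)\le\PP(X^{[1]}\in\Lambda)
\end{equation}
for every coset $x+\Lambda$ of a subgroup of finite index.

Suppose that $\xi$ is $\eps$-balanced at $p$. Then $p\nmid\xi-\xi'$ with probability at least $\eps$. If $d$ has the law of $\xi-\xi'$ conditioned on this event, then
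\begin{equation}\label{eq:unit}
g_\xi(\theta)\ge\eps\,\E\sin^2(\pi\theta d).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\xi,\xi_1,\dots,\xi_s$ be independent and $\eps$-balanced at $p$, and let $p\mid q$.
\begin{enumerate}
\item The average of $g_\xi$ over any coset of $\T_q$ is at least $\eps/2$. For $t>0$,
\[
\avg_{\theta\in\T_q}e^{-tg_\xi(\theta)}\le\tfrac12(1+e^{-t\eps})\le e^{-\min(t\eps,1)/4}.
\]
\item For $0<t\le1$, the variable $\xi^{[t]}$ is $(t\eps/4)$-balanced at $p$.
\item If $u_1,\dots,u_s\in\F_p^\times$, then $\sum u_j\xi_j$ takes each value in $\F_p$ with probability at most $e^{-\min(s\eps,1)/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\nmid d$, then $\sin^2(\pi\theta d)$ lies in $[0,1]$ and has mean $1/2$ on each coset of $\T_q$. So (1) follows from \eqref{eq:unit} and convexity. Parts (2) and (3) follow from (1) by Fourier inversion on $\F_p$, with H\"older's inequality for (3).
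\end{proof}

\subsection{Comparison with a block}
Let $K$ be a random $n\times n$ integer $\sigma$-matrix with independent entries above the diagonal and a fixed diagonal. Write $g_{ij}=g_{K_{ij}}$. For disjoint $U_1,U_2\subset[n]$ and $v\in\T_q^n$, put $B_t=(K_{U_1\times U_2})^{[t]}$ and
\begin{equation}\label{eq:Phi}
\Phi_t(v)=\PP\bigl(B_tv_{U_2}=0,\ B_t^Tv_{U_1}=0\bigr)
=\avg_{w\in(\Z/q\Z)^{U_1\cup U_2}}\exp\Bigl(-t\sum_{i\in U_1,\,j\in U_2}g_{ij}(w_iv_j+w_jv_i)\Bigr).
\end{equation}

\begin{lemma}\label{lem:block}
For every $y$ we have $\PP(Kv=y)\le\Phi_1(v)$.
\end{lemma}

\begin{proof}
Condition on all entries outside the block $U_1\times U_2$ and its transpose. The equation $Kv=y$ then confines this block to a coset of $\{B:Bv_{U_2}=0,\ B^Tv_{U_1}=0\}$. Now apply \eqref{eq:coset}.
\end{proof}

\subsection{A one-dimensional comparison}
The next lemma is a form of the level set argument of Hal\'asz that is used in \cite{KKS,Maples}.

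\begin{lemma}\label{lem:halasz}
Let $q\ge2$, and let $\xi_1,\dots,\xi_m$ be $\eps$-balanced at every prime dividing $q$. Let $u\in\T_q^m$ and $s\in(\R/\Z)^m$. Suppose that $(q/p)u$ has at least $L$ nonzero coordinates for every prime $p\mid q$. Put $G(x)=\sum_jg_{\xi_j}(xu_j+s_j)$ for $x\in\Z/q\Z$. Then, for every odd $h\ge3$,
\[
\avg_xe^{-G(x)}\le\frac1q+\frac1h\avg_xe^{-G(x)/h^2}+e^{-\eps L/(2h^2)}.
\]
\end{lemma}

\begin{proof}
Let $S(r)=\{x:G(x)\le r\}$. Since $|\sin|$ is subadditive, Minkowski's inequality shows that the $h$-term alternating sum $D=S(r)-S(r)+\dots+S(r)$ lies in $S(h^2r)$. By Lemma \ref{lem:basic}(1), $G$ has average at least $\eps L/2$ on every coset of a subgroup of prime order. So if $r<r_0:=\eps L/(2h^2)$, then $D$ contains no such coset.

If $D$ is nonempty, its stabilizer is therefore trivial, and Kneser's theorem \cite[Theorem 5.5]{TV} gives $|D|\ge h|S(r)|-(h-1)$. Thus $|S(r)|\le1+|S(h^2r)|/h$ for $r<r_0$. Insert this in $\sum_xe^{-G(x)}=\int_0^\infty e^{-r}|S(r)|\,dr$, and use $|S(r)|\le q$ for $r\ge r_0$.
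\end{proof}

\section{The cokernel and the congruence class}\label{sec:cok}

The invariant $\Gamma_p$ is defined in the same way for $\sigma$-matrices over $\Z_p$. It is unchanged by congruence and by splitting off an invertible block. Call $M$ \emph{$d$-tame at $p$} if $\Gamma_p(M)\ne*$ and $p^d$ kills $\Gamma_p(M)$.

Let $H_n$ be a Haar $\sigma$-matrix of size $n$ over $\Z_p$, and let $\mu_p$ be the relevant one of the three measures in the introduction. We use the known fact that $\PP(\Gamma_p(H_n)\simeq G)\to\mu_p(G)$ for each $G$, where $n$ has fixed parity in the alternating case. See \cite[Theorem 2]{CKLPW} and \cite[Theorems 3.9 and 3.11]{BKLPR}.

If $H$ is a uniform $\sigma$-matrix modulo a multiple of $q$, and $v\in\T_q^n$ has order $q$, a change of basis shows that
\begin{equation}\label{eq:unif}
\PP(Hv=0)=q^{-n}\quad(\sigma=1),\qquad \PP(Hv=0)=q^{1-n}\quad(\sigma=-1).
\end{equation}

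\begin{lemma}\label{lem:haar}
Let $d\ge0$.
\begin{enumerate}
\item If $M$ is $d$-tame at $p$, and $M'$ lies in the same congruence class modulo $p^{2d+1}$, then $\Gamma_p(M')\simeq\Gamma_p(M)$.
\item $H_n$ fails to be $d$-tame with probability at most $2p^{-d-1}$.
\item $\dtv(\Gamma_p(H_n),\mu_p)\le2(n+2)2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After lifting the change of basis to $\GL_n(\Z_p)$, we may assume that $M'=M+p^{2d+1}E$. If $\sigma=-1$, the two matrices have the same Smith form, because an alternating matrix of odd size is always singular. If $\sigma=1$, then $p^dM^{-1}$ is integral. So $M'=M(I+p^{2d+1}M^{-1}E)$ has the same image as $M$. Also $M^{-1}-M'^{-1}=p^{2d+1}M^{-1}EM'^{-1}$ is integral, so the pairings agree.

(2) Let $q=p^{d+1}$. If $H_n$ is not $d$-tame, then $\ker_qH_n$ contains $(\Z/q\Z)^r$. Here $r=1,2,3$ in the symmetric, even alternating and odd alternating cases respectively, since the elementary divisors of an alternating matrix come in pairs. The kernel then has at least $q^r/2$ elements of order $q$. Apply \eqref{eq:unif} and Markov's inequality.

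(3) Let $\nu_n$ be the law of $\Gamma_p(H_n)$, and reveal the first row of $H_{n+2}$. If its diagonal entry is a unit, the Schur complement of that entry is Haar of size $n+1$. Suppose instead that the diagonal entry is not a unit but the row is nonzero modulo $p$. A change of the last $n+1$ basis vectors turns the off-diagonal part of the row into $(1,0,\dots,0)$ and leaves the rest of the matrix Haar. The leading $2\times2$ block is now invertible, and its Schur complement is Haar of size $n$.

For $\sigma=-1$ this gives $\dtv(\nu_{n+2},\nu_n)\le p^{-n-1}$. For $\sigma=1$ it gives
\[
\nu_{n+2}=(1-p^{-1})\nu_{n+1}+(p^{-1}-p^{-n-2})\nu_n+p^{-n-2}\nu'
\]
for some probability measure $\nu'$. By induction, $\dtv(\nu_{n+1},\nu_n)\le(n+1)p^{-n}$. In both cases the relevant sequence is Cauchy in total variation. Its limit gives no mass to $*$, by (2), and so equals $\mu_p$. Summing the increments proves (3).
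\end{proof}

\section{Large cokernels of matrices without symmetry}\label{sec:large}

We begin with a comparison inequality for arbitrary subgroups. It plays the role of \cite[Proposition 2.1]{HKSS}. The use of dilation by $2$ in its proof follows an idea of Green, Manners and Tao \cite{GMT}.

\begin{lemma}\label{lem:entropy}
Let $q\ge2$, and let $N$ be a subgroup of $\T_q^m$. Put $f(v)=\sum_j\sin^2(\pi v_j)$ and $\Theta(t)=\sum_{v\in N}e^{-tf(v)}$. Then, for $0<t\le1$,
\[
\Theta(t/2)\ge\Theta(t)^{1+t/(800\log q)}.
\]
\end{lemma}

\begin{proof}
Let $X\in N$ have law $e^{-tf}/\Theta(t)$, and put $E=\E f(X)$. Then $\HH(X)=\log\Theta(t)+tE\ge\log\Theta(t)$. By Jensen's inequality, $\Theta(t/2)\ge\Theta(t)e^{tE/2}$. So it suffices to prove that
\begin{equation}\label{eq:energy}
\HH(X)\le400\,E\log q.
\end{equation}

\noindent\textbf{Step 1. Small doubling in the torus.}
Let $X'$ be an independent copy of $X$, and let $W=X\pm X'$, with either sign. Since $X$ is symmetric, $\E\cos(2\pi W_j)=(\E\cos 2\pi X_j)^2$. Hence $\E f(W)\le2E$. Every random element $W$ of $N$ satisfies $\HH(W)\le\log\Theta(t)+t\,\E f(W)$. Therefore $\HH(W)\le\HH(X)+E$.

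\noindent\textbf{Step 2. Lifting to the integers.}
Let $\tilde X,\tilde X'$ be the lifts of $X,X'$ to $(-\frac12,\frac12]^m$, and let $\tilde W=\tilde X\pm\tilde X'$. Put $\alpha_j=\PP(\|X_j\|\ge\frac18)$, so that $\sum_j\alpha_j\le7E$. Let $D_j$ be the integer nearest to $\tilde W_j$ if $\|W_j\|<\frac14$, and let $D_j=0$ otherwise.

The event $D_j\ne0$ forces both $|\tilde X_j|>\frac14$ and $|\tilde X_j'|>\frac14$, so it has probability at most $\alpha_j^2$. As $D_j\in\{0,\pm1\}$, this gives $\HH(D_j)\le3\alpha_j$. The pair $(W_j,D_j)$ determines $\tilde W_j$ unless $\|W_j\|\ge\frac14$. That event has probability at most $2\alpha_j$ and leaves two possibilities for $\tilde W_j$. Hence $\HH(\tilde W\mid W)\le5\sum_j\alpha_j\le35E$.

Let $Z,Z',Z''$ be independent copies of $q\tilde X\in\Z^m$. We have shown that
\[
\HH(Z\pm Z')\le\HH(Z)+36E.
\]

\noindent\textbf{Step 3. Dilation.}
Each of the pairs $(Z,Z')$ and $(Z+Z'-Z'',\,Z'+Z'')$ determines $Z+2Z'$. Together they determine $(Z,Z',Z'')$. By submodularity of entropy,
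\[
\HH(Z+2Z')\le\HH(Z+Z'-Z'')+\HH(Z'+Z'')-\HH(Z).
\]
The Kaimanovich--Vershik inequality \cite{KV} gives $\HH(Z+Z'-Z'')+\HH(Z')\le\HH(Z+Z')+\HH(Z'-Z'')$. Therefore
\begin{equation}\label{eq:dilate}
\HH(Z+2Z')\le\HH(Z)+108E.
\end{equation}

Let $L=\lceil\log_2q\rceil\le3\log q$, and let $h_i=\HH(Z\bmod2^{i+1}\mid Z\bmod2^i)$. Then $\HH(Z)=h_0+\dots+h_{L-1}$. Choose $k<L$ with $h_k\ge\HH(Z)/L$. Consider the entropy of $Z+2Z'$ modulo $2^{i+1}$, given its value modulo $2^i$. Conditioning further on $Z'$ shows that it is at least $h_i$. For $i\ge1$, conditioning further on $Z$ shows that it is at least $h_{i-1}$. Use the first bound for $0\le i\le k$ and the second for $k<i\le L$. The chain rule gives $\HH(Z+2Z')\ge\HH(Z)+h_k$. With \eqref{eq:dilate}, this proves \eqref{eq:energy}.
\end{proof}

For a prime power $q$, let $r_q(B)$ be the largest $r$ such that $\Cok(B)$ surjects onto $(\Z/q\Z)^r$. Put $\kappa=10^{-4}$.

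\begin{prop}\label{prop:corank}
Let $q$ be a power of a prime $p$. Let $B$ be an $m\times m$ integer matrix whose entries are independent and $\eps$-balanced at $p$. Then, for every integer $r\ge1$,
\[
\PP(r_q(B)\ge r)\le10^m\bigl(e^{-\kappa\eps mr}+q^{-r^2/2}\bigr).
\]
\end{prop}

\begin{proof}
We may assume that $m\ge2$ and $r\le m$. Let $d_{ik}$ be independent variables associated with the entries $B_{ik}$ as in \eqref{eq:unit}. Let $Y_i^t$ be the vector with coordinates $d_{ik}Z_{ik}$, where the $Z_{ik}$ are independent sums of $\operatorname{Poisson}(t/2)$ random signs. For a submodule $\Lambda\subset(\Z/q\Z)^m$ with annihilator $N\subset\T_q^m$,
\[
\PP(Y_i^t\in\Lambda)=\frac1{|N|}\,\E\sum_{v\in N}\exp\Bigl(-t\sum_k\sin^2(\pi d_{ik}v_k)\Bigr).
\]
Let $\rho=\rho(\Lambda)=\max_i\PP(Y_i^\eps\in\Lambda)$, and let $i(\Lambda)$ attain the maximum. By \eqref{eq:dom}, \eqref{eq:unit} and Jensen's inequality, each row of $B$ lies in $\Lambda$ with probability at most $\rho$. Apply Lemma \ref{lem:entropy} to the groups $\{(d_{ik}v_k)_k:v\in N\}$, and use Jensen's inequality again. This gives
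\begin{equation}\label{eq:gain}
\rho':=\PP\bigl(Y_{i(\Lambda)}^{\eps/2}\in\Lambda\bigr)\ge\rho\,(\rho|N|)^{\eps/(800\log q)}.
\end{equation}

We must bound the probability that the row span of $B$ is a module $\Lambda$ whose quotient $(\Z/q\Z)^m/\Lambda$ surjects onto $(\Z/q\Z)^r$. For such $\Lambda$ we have $|N|\ge q^r$ and $\dim_{\F_p}\Lambda/p\Lambda\le m-r$. Call $\Lambda$ \emph{thin} if $\rho\le\theta:=\max(2e^{-\eps m/16},q^{-r/2})$, and \emph{thick} otherwise.

By Nakayama's lemma, some $m-r$ of the rows generate the row span. The other $r$ rows must lie in the span of these. So thin modules contribute at most $2^m\theta^r\le4^m(e^{-\eps mr/16}+q^{-r^2/2})$.

Let $\Lambda$ be thick. Then \eqref{eq:gain} gives $\rho'\ge\rho e^{\eps r/1600}$. Put $s=\lfloor m/2\rfloor$, and let $Y_{(1)},\dots,Y_{(s)}$ be independent copies of $Y_{i(\Lambda)}^{\eps/2}$, independent of $B$. As in Lemma \ref{lem:basic}, their coordinates have atoms at most $e^{-\eps/8}$ modulo $p$. So each of them lies, modulo $p$, in a given subspace of dimension at most $m/2$ with probability at most $e^{-\eps m/16}\le\rho'/2$. Hence, with probability at least $(\rho'/2)^s$, they all lie in $\Lambda$ and are linearly independent modulo $p$.

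Suppose that this happens and that the rows of $B$ span $\Lambda$. The $Y_{(k)}$ are independent in $\Lambda/p\Lambda$, so they generate $\Lambda$ together with some $m-s$ rows of $B$. Thus
\[
\PP(\text{the rows span }\Lambda)\,(\rho'/2)^s\le\rho^s\sum_{|I|=m-s}\PP(\text{the }Y_{(k)}\text{ and the rows in }I\text{ span }\Lambda).
\]
For fixed $I$ and a fixed value of $i(\Lambda)$, the events on the right are disjoint as $\Lambda$ varies. So thick modules contribute at most $m2^m(2e^{-\eps r/1600})^s$. Since $m/3\le s\le m/2$, the proposition follows.
\end{proof}

\begin{cor}\label{cor:moments}
There is an absolute constant $c_0>0$ such that the following holds for every $m\times m$ integer matrix $B$ with independent entries.
\begin{enumerate}
\item If the entries are $\eps$-balanced at a prime $p\ge e^{\eps m}$, then $\E\exp\bigl(\kappa\eps m\corank(B\bmod p)\bigr)\le30^m$.
\item Suppose that $q$ has at most $\ell$ prime factors, that the entries are $\eps$-balanced at each of them, and that every prime power dividing $q$ is at most $\exp(c_0\eps m/\ell^2)$. Then $\E|\ker_qB|^3\le3e^{m/100}$.
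\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:corank}, the expectation in (1) is at most $1+2m\cdot10^m\le30^m$.

For (2), let $p^k$ exactly divide $q$, and put
\[
X=\log|\ker_{p^k}B|=\log p\sum_{j=1}^kr_{p^j}(B),\qquad A=c_0\eps m/\ell^2\ge k\log p.
\]
Since $\sum_{j\le k}j^{-1/2}\le2\sqrt k$, the event $X\ge x$ implies that $r_{p^j}(B)\ge r:=x/(2\sqrt{jk}\log p)$ for some $j\le k$. Here $r\ge x/(2A)$ and $\frac12r^2\log p^j\ge x^2/(8A)$. Also $k\le2^m$. Proposition \ref{prop:corank} gives
\[
\PP(X\ge x)\le20^m\Bigl(e^{-\kappa\ell^2x/(2c_0)}+e^{-\ell^2x^2/(8c_0m)}\Bigr).
\]
If $c_0$ is small enough, this is at most $2e^{-6\ell x}$ for all $x\ge m/(300\ell)$. Hence $\E e^{3\ell X}\le e^{m/100}+2$. H\"older's inequality over the primes dividing $q$ completes the proof.
\end{proof}

\section{The solutions of a random linear system}\label{sec:struct}

Throughout this section, $K$ is a random $n\times n$ integer $\sigma$-matrix with a \emph{fixed} diagonal. Its entries above the diagonal are independent and $\eps$-balanced at the primes under consideration. We put $\delta=10^{-3}$. We assume that $n\ge2$ and $\eps n\ge C_0\log n$, where $C_0$ is a sufficiently large absolute constant. In particular, $n$ and $\eps n$ are large.

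\subsection{Non-sparsity}

\begin{lemma}\label{lem:sparse}
Let $p$ be a prime and $y\in\F_p^n$. With probability at least $1-e^{-\eps n/20}$, every nonzero $u\in\F_p^n$ with $Ku=y$ has more than $\delta n$ nonzero coordinates.
\end{lemma}

\begin{proof}
Take a nonzero solution $u$ with minimal support $S$, and suppose that $s=|S|\le\delta n$. By minimality, $u$ is the only solution supported in $S$, up to scaling if $y=0$. So there is a set $J$ of $s$ rows such that $K_{J\times S}$ determines $u$, again up to scaling if $y=0$.

Fix $S$ and $J$, and condition on $K_{J\times S}$. The entries $K_{ij}$ with $i\notin S\cup J$ and $j\in S$ remain independent. Apply Lemma \ref{lem:basic}(3) to each of these rows, of which there are at least $n/2$. The total probability is at most
\[
\sum_{1\le s\le\delta n}\binom ns^2e^{-\min(\eps s,1)n/8}.
\]
For $s\le1/\eps$ the summand is at most $(n^2e^{-\eps n/8})^s\le e^{-\eps n/16}$. For $s>1/\eps$ it is at most $e^{-n/16}$, because $\binom ns^2\le e^{n/16}$. The lemma follows.
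\end{proof}

\subsection{Moduli up to exponential size}

\begin{prop}\label{prop:small}
There is an absolute constant $c_1>0$ with the following property. Let $a\ge2$ have at most $\ell$ prime factors, and let every prime power dividing $a$ be at most $\exp(c_1\eps n/\ell^2)$. Let $U\subset[n]$ with $|U|\ge n/2$. Let $\xi_j$, $j\in U$, be $\eps$-balanced at the primes dividing $a$, and put $\phi(v)=\prod_{j\in U}|\E\chi(\xi_jv_j)|$. Then, for every $y\in\T_a^n$,
\[
\PP\bigl(\exists\,v\in\T_a^n\setminus\{0\}:\ Kv=y,\ \phi(v)\ge e^{-\eps n/100}\bigr)\le e^{-\eps n/200}.
\]
\end{prop}

\begin{proof}
Note that $a\le e^{c_1\eps n}$. Call a vector $v$ of order $q\ge2$ \emph{spread} if $(q/p)v$ has more than $\delta n$ nonzero coordinates for every prime $p\mid q$. If $Kv=y$, then $u=(q/p)v$ is a nonzero element of $\T_p^n$ with $Ku=(q/p)y$. Apply Lemma \ref{lem:sparse} for each pair $(q,p)$. It shows that all nonzero solutions are spread, except with probability $a^2e^{-\eps n/20}$.

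Fix $q\mid a$ with $q\ge2$. Let $\mathcal S$ be the set of spread vectors of order $q$ with $\phi(v)\ge e^{-\eps n/100}$. We will show that
\begin{equation}\label{eq:goal}
\sum_{v\in\mathcal S}\PP(Kv=y)\le6qe^{-n/300}.
\end{equation}
Summing over $q$ then proves the proposition, provided that $c_1$ is small.

\noindent\textbf{Step 1. Reduction to a block.}
Let $m=\lfloor n/2\rfloor$, and choose disjoint sets $U_1,U_2\subset[n]$ of size $m$ uniformly at random. Fix $v\in\mathcal S$. By Hoeffding's inequality, with probability at least $1/2$ we have $|U\cap U_2|\ge m/3$, and $(q/p)v_{U_2}$ has at least $\delta m/2$ nonzero coordinates for every prime $p\mid q$.

Fix $U_1,U_2$ with $|U\cap U_2|\ge m/3$. Let $\mathcal S'$ be the set of $w\in\T_q^{U_2}$ such that each $(q/p)w$ has at least $\delta m/2$ nonzero coordinates and $\prod_{j\in U\cap U_2}|\E\chi(\xi_jw_j)|\ge e^{-\eps n/100}$. Put $B=(K_{U_1\times U_2})^{[1]}$ and $Y=|\mathcal S'\cap\ker_qB|$. By Lemma \ref{lem:block} and averaging over $U_1,U_2$, it suffices to bound the following sum by $3qe^{-n/300}$:
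\begin{equation}\label{eq:CS}
\sum_{\substack{v\in\T_q^n\\ v_{U_2}\in\mathcal S'}}\Phi_1(v)=q^{n-2m}\,\E\bigl[Y\,|\ker_qB^T|\bigr]\le q\,(\E Y)^{1/2}\bigl(\E|\ker_qB|^3\bigr)^{1/2}.
\end{equation}
The inequality here uses Cauchy--Schwarz and $Y\le|\ker_qB|=|\ker_qB^T|$.

\noindent\textbf{Step 2. The expectation of $Y$.}
By Lemma \ref{lem:basic}(1) with $t=1/\eps$, the average of $|\E\chi(\xi_j\theta)|^{1/\eps}$ over $\theta\in\T_q$ is at most $e^{-1/4}$. So Markov's inequality gives
\[
|\mathcal S'|\le q^me^{n/100-m/12}\le q^me^{-m/20}.
\]

Let $h=141$. For $i\in U_1$, let $\rho_i(w)$ be the probability that $(K_{\{i\}\times U_2})^{[1]}$ is orthogonal to $w$. Define $\rho_i'(w)$ in the same way with $[1/h^2]$ in place of $[1]$. If $w\in\mathcal S'$ and $c_1$ is small, Lemma \ref{lem:halasz} gives
\[
\rho_i(w)\le\frac{1.01}q+\frac{\rho_i'(w)}{141}.
\]
Thus either $\rho_i(w)\le\frac{41}{40q}$ or $\rho_i(w)\le\rho_i'(w)/2$.

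The sum $\sum_{w\in\T_q^{U_2}}\rho_i'(w)^m$ is the expected size of $\ker_q$ for a matrix whose $m$ rows are independent copies of $(K_{\{i\}\times U_2})^{[1/h^2]}$. By Lemma \ref{lem:basic}(2), the entries of this matrix and those of $B$ are $\eps/(4h^2)$-balanced. So Corollary \ref{cor:moments}(2) applies to both matrices when $c_1$ is small. By the inequality of arithmetic and geometric means,
\[
\E Y=\sum_{w\in\mathcal S'}\prod_{i\in U_1}\rho_i(w)\le\avg_{i\in U_1}\sum_{w\in\mathcal S'}\rho_i(w)^m\le e^{-m/20}e^{m/40}+3\cdot2^{-m}e^{m/100}\le2e^{-m/40}.
\]
Hence \eqref{eq:CS} is at most $3qe^{-m/80+m/200}\le3qe^{-n/300}$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Large primes}
In this subsection we work over $\F_p$ and fix $y\in\F_p^n$. If $y\ne0$ and $K$ is invertible, let $v(K)=K^{-1}y$. If $y=0$ and $K$ has corank one, let $v(K)$ be the kernel vector whose first nonzero coordinate is $1$. In all other cases $v(K)$ is undefined.

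\begin{prop}\label{prop:big}
There is an absolute constant $c_2>0$ with the following property. Let $p\ge e^{\eps n}$, and let $U\subset[n]$ with $|U|\ge(1-\delta/4)n$. Let $\xi_j$, $j\in U$, be independent and $\eps$-balanced at $p$, and put $\rho(v)=\max_{x\in\F_p}\PP\bigl(\sum_{j\in U}\xi_jv_j=x\bigr)$. Then
\[
\PP\bigl(v(K)\text{ is defined and }\rho(v(K))\ge e^{-c_2\eps n}\bigr)\le e^{-\eps n/30}.
\]
\end{prop}

\begin{proof}
Let $h$ be a large odd absolute constant, to be fixed in Step 3. The constant $C_0$ is chosen after $h$. Put
\[
\eps_1=\frac{\eps}{4h^2},\qquad\lambda=\frac{\kappa\eps_1}6,\qquad\tau=e^{-\delta\lambda n^2/2},\qquad c_2=\frac{\delta\lambda}{8\eps}.
\]
Write $\pi(v)=\PP(v(K)=v)$. Let $\mathcal V$ be the set of vectors $v$ with $|\supp v|>\delta n$ and $\rho(v)\ge e^{-c_2\eps n}$. By Lemma \ref{lem:sparse}, it suffices to show that $\sum_{v\in\mathcal V}\pi(v)\le2e^{-n}$.

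\noindent\textbf{Step 1. A covering inequality.}
For $0\le k\le n$, define
\[
\Psi_k(v)=\max_{|J|\le k}\ \max_{y'}\ \PP\bigl(K_{J^c\times J^c}\,v_{J^c}=y'\bigr),\qquad
\Psi(v)=\max_k\Psi_k(v)e^{-\lambda nk}.
\]
Let $V\subset\F_p^n$ be a subspace of dimension $k$. If $v(K)=v\in V$, then there is a set $J$ of at most $k$ rows whose equations have $v$ as their only solution in $V$. When $y=0$, we count here only vectors whose first nonzero coordinate is $1$. Call this event $D_J(v)$. It depends only on the rows indexed by $J$. Given these rows, the remaining equations hold with probability at most $\Psi_k(v)\le\Psi(v)e^{\lambda nk}$. Hence
\[
\pi(v)\le\Psi(v)e^{\lambda nk}\sum_{|J|\le k}\PP(D_J(v)).
\]
For fixed $J$, the events $D_J(v)$ are disjoint as $v$ varies. So $\sum_{v\in V}\pi(v)/\Psi(v)\le2^ne^{\lambda nk}$. Taking expectations, we find that every \emph{random} subspace $V$ satisfies
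\begin{equation}\label{eq:cover}
\sum_v\pi(v)\,\frac{\PP(v\in V)}{\Psi(v)}\le2^n\,\E\,e^{\lambda n\dim V}.
\end{equation}

\noindent\textbf{Step 2. Vectors with $\Psi(v)\le\tau$.}
Let $W$ be a square matrix whose $|U|$ rows are independent copies of $(\xi_j^{[1]})_{j\in U}$, and let $V=\{x:Wx_U=0\}$. By \eqref{eq:coset}, every $v\in\mathcal V$ satisfies $\PP(v\in V)\ge\rho(v)^n\ge e^{-\delta\lambda n^2/8}$. We have $\dim V\le\delta n/4+\corank W$, and the entries of $W$ are $\eps_1$-balanced. So Corollary \ref{cor:moments}(1) gives $\E e^{\lambda n\dim V}\le30^ne^{\delta\lambda n^2/4}$. By \eqref{eq:cover}, the vectors $v\in\mathcal V$ with $\Psi(v)\le\tau$ have total mass at most
\[
60^n\,\tau\,e^{\delta\lambda n^2/8+\delta\lambda n^2/4}=60^ne^{-\delta\lambda n^2/8}\le e^{-n}.
\]

\noindent\textbf{Step 3. Vectors with $\Psi(v)>\tau$.}
Let $v\in\mathcal V$ be such a vector, and choose $d$ with $\Psi(v)=\Psi_d(v)e^{-\lambda nd}$. Then $d<\delta n/2$ and $\Psi_d(v)>\tau$. Let $J$ attain the maximum in $\Psi_d(v)$, and put $m=\lfloor(n-d)/2\rfloor\ge n/3$. Choose disjoint sets $U_1,U_2\subset J^c$ of size $m$ with $|U_2\cap\supp v|\ge\delta n/2$. Lemma \ref{lem:block}, applied to $K_{J^c\times J^c}$, gives $\Psi_d(v)\le\Phi_1(v)$.

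Fix $w_{U_2}$ in \eqref{eq:Phi}. The average over $w_{U_1}$ then factors as $\prod_{i\in U_1}b_i(t)$, where
\[
b_i(t)=\avg_{x\in\F_p}\exp\Bigl(-t\sum_{j\in U_2}g_{ij}(xv_j+w_jv_i)\Bigr).
\]
Clearly $b_i(1)\le b_i(h^{-2})\le1$. Lemma \ref{lem:halasz} gives $b_i(1)\le p^{-1}+b_i(h^{-2})/h+e^{-\eps_1\delta n}$. So each $i$ satisfies
\[
b_i(1)\le\tfrac2h\,b_i(h^{-2})\qquad\text{or}\qquad b_i(1)\le4e^{-\eps_1\delta n}\le e^{-\eps_1\delta n/2}.
\]
One of these alternatives holds for at least $n/6$ indices. Averaging over $w_{U_2}$, we obtain
\[
\Phi_1(v)\le(2/h)^{n/6}\,\Phi_{h^{-2}}(v)+e^{-\eps_1\delta n^2/12}.
\]
The last term is at most $\tau/2<\Psi_d(v)/2$. Therefore
\begin{equation}\label{eq:lazygain}
\Phi_{h^{-2}}(v)\ge\tfrac12(h/2)^{n/6}\,\Psi_d(v)=\tfrac12(h/2)^{n/6}e^{\lambda nd}\,\Psi(v).
\end{equation}

Now fix the triple $(d,U_1,U_2)$. Let $B=(K_{U_1\times U_2})^{[1/h^2]}$ and $V=\{x:Bx_{U_2}=0,\ B^Tx_{U_1}=0\}$. Then $\PP(v\in V)=\Phi_{h^{-2}}(v)$ and $\dim V\le d+1+2\corank B$. The entries of $B$ are $\eps_1$-balanced, and $2\lambda n\le\kappa\eps_1m$. So Corollary \ref{cor:moments}(1) gives $\E e^{\lambda n\dim V}\le e^{\lambda n(d+1)}30^n$.

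By \eqref{eq:cover} and \eqref{eq:lazygain}, the vectors assigned to this triple have total mass at most $2(60e)^n(2/h)^{n/6}$. There are at most $n3^n$ triples. If $h$ is a large enough absolute constant, the sum over all triples is at most $e^{-n}$.
\end{proof}

\section{Proof of the symmetric and alternating cases}\label{sec:proof}

Theorem \ref{thm:class} deals with the primes up to exponential size. For larger primes we use the following statement.

\begin{prop}\label{prop:invert}
There are absolute constants $c,C>0$ with the following property. Let $M$ be as in Theorem \ref{thm:sym}, or as in Theorem \ref{thm:alt} with $n$ even, for $P=\{p\}$. If $\eps n\ge C\log n$ and $p\ge e^{\eps n}$, then $\PP(p\mid\det M)\le e^{-c\eps n}$.
\end{prop}

We first deduce the main theorems from these two results.

\begin{proof}[Proof of Theorems \ref{thm:sym} and \ref{thm:alt}, assuming Theorem \ref{thm:class} and Proposition \ref{prop:invert}]
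Let $c'\le1$ be an admissible constant in both results. We may assume that $\eps n/\ell^2\ge C'\log n$ for a large absolute constant $C'$, since otherwise \eqref{eq:main} is trivial for $c\le1/C'$. In particular, $\ell\le n$. Put $\eps'=c'\eps/(3\ell^2)$ and $Q=e^{\eps'n}$. Let $H^{(p)}$, $p\in P$, be independent Haar $\sigma$-matrices of size $n$ over $\Z_p$.

For $p\in P$ with $p\le Q$, let $d_p$ be maximal with $p^{d_p}\le Q$. Let $a$ be the product of the prime powers $p^{2d_p+1}$, each of which is at most $Q^3$. The matrices $H^{(p)}$ together define a uniform $\sigma$-matrix modulo $a$. By Theorem \ref{thm:class}, we can couple them with $M$ so that the congruence classes modulo $a$ agree, except with probability $ne^{-c'\eps n}$. (If $a=1$, any coupling will do.) By Lemma \ref{lem:haar}(1) and (2), for each $p\le Q$ we then have $\Gamma_p(M)\simeq\Gamma_p(H^{(p)})$, except with a further probability $2/Q$.

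For $p\in P$ with $p>Q$, apply Proposition \ref{prop:invert} with $\eps'$ in place of $\eps$. In the odd alternating case, apply it to the $(n-1)\times(n-1)$ corner of $M$. It shows that $\Gamma_p(M)$ is the trivial group, except with probability $e^{-c'\eps'(n-1)}$. By Lemma \ref{lem:haar}(2), $\Gamma_p(H^{(p)})$ is also trivial, except with probability $2/Q$.

The measure $\mu_P$ is the product of the $\mu_p$. So Lemma \ref{lem:haar}(3) gives
\[
\dtv(\Gamma_P(M),\mu_P)\le ne^{-c'\eps n}+\ell\Bigl(\frac2Q+e^{-c'\eps'(n-1)}+2(n+2)2^{-n}\Bigr)\le e^{-c\eps n/\ell^2}
\]
for a suitable absolute constant $c$. This proves \eqref{eq:main}.

For \eqref{eq:point}, let $p^{d_p}$ be the exponent of the $p$-part of $G$, and take $a=\prod_{p\in P}p^{2d_p+1}$. By Lemma \ref{lem:haar}(1), the event $\Gamma_P(M)\simeq G$ depends only on the congruence class of $M$ modulo $a$. If $\eps n$ is large in terms of $G$ and $P$, then Theorem \ref{thm:class} and Lemma \ref{lem:haar}(3) give \eqref{eq:point}. Otherwise \eqref{eq:point} holds once $C(G,P)$ is large enough.
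\end{proof}

The two remaining proofs use the same replacement scheme. Given a modulus $a$, let $M^{(i)}$ be obtained from $M$ by resampling the first $i$ rows and columns uniformly modulo $a$, keeping the symmetry type. Then $M^{(0)}=M$, and $M^{(n)}$ is uniform modulo $a$. Every $M^{(i)}$ is $\eps$-balanced at the primes dividing $a$. After a permutation of the indices,
\begin{equation}\label{eq:border}
M^{(i-1)}=\begin{pmatrix}K&\xi\\ \sigma\xi^T&z\end{pmatrix},
\end{equation}
and $M^{(i)}$ has the same form with $(\xi,z)$ uniform. Here $K$ has size $n'=n-1$, and $z=0$ if $\sigma=-1$. The results of Section \ref{sec:struct} apply to $K$ after conditioning on its diagonal.

Given $U\subset[n']$, we write $\xi=\xi^1+\xi^2$, where $\xi^1$ is supported on $U^c$ and $\xi^2$ on $U$. We let $\tilde\xi^1$ be an independent copy of $\xi^1$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
As before, we may assume that $\eps n\ge C'\log n$. Take $c\le\min(c_1/2,10^{-4})$, so that $a\le e^{\eps n/10^4}$. Put $R=e^{\eps n/1000}$. Let $\mathcal A$ be a union of congruence classes modulo $a$. Let $F$ be the indicator function of the set of matrices in $\mathcal A$ with $|\ker_a|\le R$. We claim that
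\begin{equation}\label{eq:step}
\bigl|\E F(M^{(i-1)})-\E F(M^{(i)})\bigr|\le e^{-\eps n/1000}.
\end{equation}
By \eqref{eq:unif}, $\E|\ker_aH|\le\sum_{q\mid a}q\le a^2$. So the claim gives
\[
\PP(M\in\mathcal A)\ge\E F(M)\ge\PP(H\in\mathcal A)-a^2/R-ne^{-\eps n/1000}.
\]
As $\mathcal A$ is arbitrary, this proves the theorem.

We now prove \eqref{eq:step}. The kernel of \eqref{eq:border} contains a copy of $\{v\in\ker_aK:\xi\cdot v=0\}$, which has index at most $a$ in $\ker_aK$. So $F$ vanishes on both matrices outside the event $\mathcal G=\{|\ker_aK|\le aR\}$.

Fix $U\subset[n']$ of size $\lceil n'/2\rceil$, and put $\phi(v)=\prod_{j\in U}|\E\chi(\xi_jv_j)|$. On $\mathcal G$, a system $Kv=y$ has at most $aR$ solutions. By Proposition \ref{prop:small}, for every $y$ that depends only on the diagonal of $K$,
\begin{equation}\label{eq:beta}
\E\Bigl[1_{\mathcal G}\sum_{v\ne0,\ Kv=y}\phi(v)\Bigr]\le2aRe^{-\eps n'/200}\le\beta:=e^{-\eps n/300}.
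\end{equation}

We will also use the following observation. Suppose that a function $\psi$ on $(\Z/a\Z)^{n'}$ satisfies $|\psi|\le1$ and $\psi(\eta+Kx)=\chi(x\cdot y)\psi(\eta)$ for all $x$ and $\eta$. Comparing Fourier coefficients shows that
\begin{equation}\label{eq:support}
\psi(\eta)=\sum_{v\in\T_a^{n'},\ K^Tv=y}\hat\psi(v)\,\chi(v\cdot\eta),\qquad|\hat\psi(v)|\le1.
\end{equation}

Fix $K$, and regard $F$ as a function of $(\xi,z)$. If $\sigma=1$, expand $F=\sum_{b\in\T_a}F_b(\xi)\chi(bz)$, where $|F_b|\le1$. If $\sigma=-1$, there is only the term $F_0=F$. A congruence replaces $\xi$ by $\xi+Kx$. When $\sigma=1$, it also replaces $z$ by $z+x^TKx+2x\cdot\xi$. Hence
\begin{equation}\label{eq:quasi}
F_b(\xi+Kx)=\chi\bigl(-b(x^TKx+2x\cdot\xi)\bigr)F_b(\xi).
\end{equation}
For uniform $(\xi,z)$, the mean of $F$ is $\hat F_0(0)$. So the left side of \eqref{eq:step} is at most
\begin{equation}\label{eq:terms}
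\E\bigl[1_{\mathcal G}\,|\E_\xi F_0(\xi)-\hat F_0(0)|\bigr]+\sum_{b\ne0}\E\bigl[1_{\mathcal G}\,|\E_\xi F_b(\xi)|\bigr].
\end{equation}

\noindent\textbf{Case 1. $b=0$.}
Apply \eqref{eq:support} with $y=0$. By \eqref{eq:beta}, the first term of \eqref{eq:terms} is at most $\beta$. This settles the alternating case, so from now on $\sigma=1$.

\noindent\textbf{Case 2. $b=1/2$.}
We have $x^TKx\equiv\sum_jK_{jj}x_j\pmod2$. So \eqref{eq:support} applies to $F_b$ with $y=(K_{jj}/2)_j$. This vector is zero with probability at most $(1-\eps)^{n'}$. By \eqref{eq:beta}, the term is at most $\beta+(1-\eps)^{n'}$.

\noindent\textbf{Case 3. $2b\ne0$.}
By the Cauchy--Schwarz inequality,
\[
|\E_\xi F_b(\xi)|^2\le\E_{\xi^1,\tilde\xi^1}\bigl|\E_{\xi^2}\psi(\xi^2)\bigr|,\qquad
\psi(\eta)=F_b(\eta+\xi^1)\,\overline{F_b(\eta+\tilde\xi^1)}.
\]
By \eqref{eq:quasi}, the expansion \eqref{eq:support} applies to $\psi$ with $y=2b(\tilde\xi^1-\xi^1)$. This vector is independent of $K$. Considering a prime that divides the order of $2b$, we see that $\PP(y=0)\le(1-\eps)^{|U^c|}\le e^{-\eps n/3}$. By \eqref{eq:beta}, the term is at most $(\beta+e^{-\eps n/3})^{1/2}$.

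Thus each of the at most $a$ terms in \eqref{eq:terms} is at most $2e^{-\eps n/600}$. This proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invert}]
Use the replacement scheme with $a=p$, and work over $\F_p$. Note that $p$ is odd. Fix $U\subset[n']$ with $|U^c|=\lfloor\delta n'/4\rfloor$, and define $\rho$ from $(\xi_j)_{j\in U}$ as in Proposition \ref{prop:big}. The matrix \eqref{eq:border} has determinant $z\det K-\sigma\,\xi^T\adj(K)\,\xi$.

Suppose that $K$ has corank one, with kernel vector $v$. Then $\adj(K)$ is a nonzero multiple of $vv^T$. So the determinant vanishes only if $\xi\cdot v=0$, and this has conditional probability at most $\rho(v)$.

Suppose that $K$ is invertible. This forces $\sigma=1$, and the determinant vanishes only if $\xi^TK^{-1}\xi=z$. Fix $z$. By Cauchy--Schwarz, the square of the probability of this equation is at most the probability that it holds for both $\xi^1+\xi^2$ and $\tilde\xi^1+\xi^2$. Subtracting the two equations prescribes the value of $2\xi^2\cdot K^{-1}y$, where $y=\xi^1-\tilde\xi^1$. So the square of the conditional probability is at most $\E_y\,\rho(K^{-1}y)$. The vector $y$ is independent of $K$, and $\PP(y=0)\le(1-\eps)^{|U^c|}$.

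Applying Proposition \ref{prop:big} in both cases, we obtain an absolute constant $c_3>0$ such that
\[
\PP\bigl(\corank K\le1,\ \det M^{(i-1)}=0\bigr)\le e^{-c_3\eps n}.
\]
If $M^{(i)}$ is invertible, then $\corank K\le1$. Hence
\[
\PP(\det M^{(i-1)}\ne0)\ge\PP(\det M^{(i)}\ne0)-e^{-c_3\eps n}.
\]
By Lemma \ref{lem:haar}(2) with $d=0$, the uniform matrix $M^{(n)}$ is singular with probability at most $2/p$. Summing over $i$ gives $\PP(p\mid\det M)\le ne^{-c_3\eps n}+2e^{-\eps n}$. This proves the proposition when $C$ is large.
\end{proof}

\end{document}
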